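\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm, enumerate, tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}{Definition}
\numberwithin{equation}{section}

\title[The quasinormal spectrum of a model problem]{The quasinormal spectrum of a model problem for asymptotically flat or extremal black holes in the whole slit plane}
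\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the half-line model of Gajic and Warnick for waves near an extremal horizon or an asymptotically flat end. In this model quasinormal frequencies (QNFs) are eigenvalues of the generator of time translations on Gevrey spaces, and they have been defined in a sector $|\arg s|<\varphi_0\simeq 0.704\pi$. We find the exact Fredholm region and the index on each of the original Gevrey spaces. The essential spectrum consists of a half-circle and two half-parabolas, and the regions of index zero fill out $\C\setminus(-\infty,0]$. We then construct a single Hilbert space, containing all compactly supported finite energy data, on which the spectrum of the generator is exactly the cut $(-\infty,0]$ together with the QNFs. This applies to potentials which are Gevrey-2 of Beurling type in $1/r$, including those which decay only like $1/r$. Finally, we prove that QNFs and scattering resonances coincide with multiplicity, and that for polynomial potentials they coincide with the frequencies of Leaver throughout the slit plane.
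\end{abstract}
\maketitle

\section{Introduction}

We study the wave equation
\begin{equation}\label{we}
-\frac14\frac{\p^2\psi}{\p\tau^2}+\frac{\p^2\psi}{\p r^2}-V(r)\psi=0,\qquad r>1,\qquad \psi|_{r=1}=0,
\end{equation}
where the potential $V$, which may be complex, decays like a power of $r$. Gajic and Warnick \cite{GW} proposed this as a model for a fixed angular mode near an extremal horizon or an asymptotically flat end. The \emph{scattering resonances} are the poles of the meromorphic continuation, from large $\Re s$, of $\hat L_s^{-1}:L^2_c\to H^2_{loc}$, where
\[
\hat L_s w:=\frac{d^2w}{dr^2}-\Big(\frac{s^2}{4}+V\Big)w .
\]
They describe compactly supported data observed in compact sets.

To include data and observers at $r=\infty$, one passes to the null foliation $t=\tau-\frac r2$ and sets $x=\frac1r\in I:=(0,1)$ and $W(x)=x^{-2}V(1/x)$. Then \eqref{we} becomes
\begin{equation}\label{nullwe}
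\p_t\psi=\cA\psi,\qquad \cA u(x):=\int_x^1\big[\p_\xi(\xi^2\p_\xi u)-Wu\big]\,d\xi ,
\end{equation}
and the Laplace transformed operator is
\[
\cL_su:=\p_x(s-\cA)u=\frac{d}{dx}\Big(x^2\frac{du}{dx}\Big)+s\frac{du}{dx}-Wu .
\]
One seeks a Hilbert space on which $\cA$ generates a semigroup and has discrete spectrum in as large a region as possible. The eigenvalues in that region are the \emph{quasinormal frequencies}. At a non-degenerate horizon Sobolev spaces suffice \cite{Vasy, CW}. Here they do not, since for $W=0$ the unwanted solution $e^{s/x}$ is smooth on $\overline I$ whenever $\Re s<0$.

\subsection{Gevrey spaces}
The idea of \cite{GW} is to exclude $e^{s/x}$ by Gevrey regularity.

\begin{Definition}
A function $f\in C^\infty(\overline I)$ is $(\sigma,2)$-Gevrey if
\[
|f|_\sigma:=\sup_{n\ge0}\,\sup_{x\in I}\,\sigma^n n!^{-2}|f^{(n)}(x)|<\infty .
\]
\end{Definition}

Gajic and Warnick introduce $L^2$-based versions $X^\sigma\subset Y^\sigma$ of this class, which we recall in \S\ref{spaces}, and the domain $\cD^\sigma=\{u\in X^\sigma:\cL_su\in Y^\sigma\}$. Their central result \cite[Proposition 1]{GW} assumes that $W$ is $(\sigma',2)$-Gevrey for some $\sigma'>\sigma$. It states that $\cL_s:\cD^\sigma\to Y^\sigma$ is Fredholm of index zero, with meromorphic inverse, on an explicit set $\Omega_\sigma$. The union of these sets is a sector $|\arg s|<\varphi_0\simeq0.704\pi$. The maximal domain on which this conclusion holds is left undetermined.

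Our first result determines it. Put
\[
\sigma_\pm(s):=\frac{|s|\pm|\Im s|}{2}\quad\text{if }\Re s\le0,\qquad\qquad \sigma_-(s):=0,\quad \sigma_+(s):=|s|\quad\text{if }\Re s\ge 0 .
\]
These functions are continuous and homogeneous of degree one, and $\sigma_-(s)<\sigma_+(s)$ exactly when $s\notin(-\infty,0]$. They define three connected open sets
\[
\Omega^0_\sigma:=\{\sigma_-(s)<\sigma<\sigma_+(s)\},\qquad \Omega^-_\sigma:=\{\sigma_+(s)<\sigma\},\qquad\Omega_\sigma^+:=\{\sigma_-(s)>\sigma\}.
\]
For $\Re s\le 0$ we have $\sigma_+\sigma_-=\frac14(\Re s)^2$ and $\sigma_+-\sigma_-=|\Im s|$. The rest of the plane is therefore the curve
\begin{equation}\label{Gamma}
\Gamma_\sigma:=\{|s|=\sigma,\ \Re s\ge0\}\cup\{-2\sigma t\pm i\sigma(t^2-1):t\ge0\},
\end{equation}
shown in Figure \ref{fig}.

\begin{Theorem}\label{Thm1}
Let $\sigma>0$ and $W\in Y^\sigma$. Then $\cL_s:\cD^\sigma\to Y^\sigma$ is Fredholm if and only if $s\notin\Gamma_\sigma$. Its index is $0$ on $\Omega^0_\sigma$ and $\pm1$ on $\Omega_\sigma^\pm$. On $\Omega_\sigma^0$ the inverse $\cL_s^{-1}$ is meromorphic, with poles of finite rank.

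If $W$ is $(\sigma',2)$-Gevrey for some $\sigma'>\sigma$, the same statements hold for $s-\cA$, where $\cA$ is the generator of the time evolution on $X^\sigma$.
\end{Theorem}

Thus $\Omega^0_\sigma$ is the maximal domain for \cite[Proposition 1]{GW}, and
\[
\bigcup_{\sigma>0}\Omega^0_\sigma=\C\setminus(-\infty,0].
\]
The hypothesis $W\in Y^\sigma$ is also weaker than that of \cite{GW}, as it involves no loss in $\sigma$.

\begin{figure}
\begin{tikzpicture}[scale=0.8]
\fill[gray!20] (-4,-3) rectangle (3,3);
\fill[white] plot[domain=0:1] ({-2*\x},{1-\x*\x}) -- plot[domain=1:0] ({-2*\x},{\x*\x-1}) arc (-90:90:1) -- cycle;
\fill[white] plot[domain=1:2] ({-2*\x},{\x*\x-1}) -- plot[domain=2:1] ({-2*\x},{1-\x*\x}) -- cycle;
\draw[->] (-4.2,0)--(3.3,0) node[right]{\footnotesize$\Re s$};
\draw[->] (0,-3.1)--(0,3.3) node[above]{\footnotesize$\Im s$};
\draw[very thick] plot[domain=0:2,samples=50] ({-2*\x},{\x*\x-1});
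\draw[very thick] plot[domain=0:2,samples=50] ({-2*\x},{1-\x*\x});
\draw[very thick] (0,-1) arc (-90:90:1);
\node at (1.7,2) {$\Omega^0_\sigma$};
\node at (-0.6,0.4) {$\Omega^-_\sigma$};
\node at (-3.3,0.5) {$\Omega^+_\sigma$};
\end{tikzpicture}
\caption{The curve $\Gamma_\sigma$ passes through $\sigma$ and $\pm i\sigma$, and crosses itself at $-2\sigma$. The index is zero in the shaded region.}\label{fig}
\end{figure}

The proof treats the differentiated equation as a three-term recurrence for the normalised derivatives $v_n$ of $v=\p_xu$. An integration by parts shows that $v_{n+1}=-v_{n-1}$ up to a compact error. This diagonalises the recurrence, and the two resulting scalar factors vanish on the half-parabolas in \eqref{Gamma}.

\subsection{A single Hilbert space}
Theorem \ref{Thm1} reaches every frequency off the cut, but it also shows that no one space $X^\sigma$ reaches them all. The whole neighbourhood $\Omega^-_\sigma$ of the origin belongs to the spectrum, even when $V=0$. Moreover, the spaces $X^\sigma$ exclude data of finite regularity, and the theorem excludes potentials decaying like $1/r$. Our second result removes these restrictions. For $0<\sigma\le\infty$ let $\eta_\sigma(b):=\max\{0,\frac{b^2}{4\sigma}-\sigma\}$, with $\eta_\infty:=0$, and put
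\[
\Sigma_\sigma:=\bigcup_{0<\rho<\sigma}\Omega^0_\rho=\{\Re s>0\}\cup\{|\Im s|>\eta_\sigma(|\Re s|)\},\qquad\text{so that}\quad \Sigma_\infty=\C\setminus(-\infty,0].
\]

\begin{Theorem}\label{Thm2}
Let $V(r)=r^{-\gamma}f(1/r)$ with $\gamma\in\{1,2\}$. Suppose that either
\begin{enumerate}[\rm(a)]
\item $0<\sigma<\sigma'<\infty$ and $f$ is $(\sigma',2)$-Gevrey, or
\item $\sigma=\infty$ and $f$ is $(\sigma',2)$-Gevrey for every $\sigma'$.
\end{enumerate}
Then there is a Hilbert space $\cH$, continuously embedded in $\{u\in H^1_{loc}((0,1]):u(1)=0\}$, with the following properties.
\begin{enumerate}[\rm(i)]
\item $\cH$ contains every $u\in H^1(I)$ with $u(1)=0$ which is constant near $x=0$ or real analytic on $\overline I$. In case {\rm(a)} it contains $X^{\sigma'}$. If $\gamma=2$ it embeds continuously in $H^1(I)$.
\item $\cA$, with its maximal domain, generates a $C^0$-semigroup on $\cH$.
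\item $s-\cA$ is Fredholm of index zero for all $s\in\Sigma_\sigma$, and $(s-\cA)^{-1}$ is meromorphic there, with poles of finite rank.
\item In case {\rm(b)}, $s-\cA$ is not Fredholm for any $s\in(-\infty,0]$.
\end{enumerate}
In case {\rm(a)} the space does not depend on $f$. In case {\rm(b)} one space serves for all real analytic $f$.
\end{Theorem}

It is shown in \cite{GW} that, within a sector, scattering resonances and the frequencies defined by Leaver's method \cite{Leaver} are quasinormal frequencies. Neither converse is proved there, and at a non-degenerate horizon the first converse can fail \cite[\S6]{CW}. For the present problem both hold.

\begin{Theorem}\label{Thm3}
\begin{enumerate}[\rm(i)]
\item In the setting of Theorem \ref{Thm1} on $\Omega^0_\sigma$, and of Theorem \ref{Thm2} on $\Sigma_\sigma$, the family $\hat L_s^{-1}:L^2_c\to H^2_{loc}$ continues meromorphically and has the same poles as $\cL_s^{-1}$, with the same orders. Each eigenspace is one-dimensional, so this order is the algebraic multiplicity.
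\item Suppose that $W$ is holomorphic near the disc $|x-1|\le1$, for instance a polynomial. Then $s\in\C\setminus(-\infty,0]$ is a quasinormal frequency if and only if it is a Leaver frequency in the sense of Definition \ref{LeaverDef}.
\end{enumerate}
\end{Theorem}

In case (b), which contains all the potentials of \cite[Theorem 1.1]{GW}, we obtain on $\cH$
\[
\operatorname{spec}(\cA)=(-\infty,0]\ \cup\ \{\text{scattering resonances in }\C\setminus(-\infty,0]\}.
\]

Let us compare with other work. Gajic and Warnick have developed their definition on extremal Reissner--Nordstr\"om \cite{GW2} and on Kerr \cite{GW3}, again in a proper sector; for Kerr it is $|\arg s|<\frac{2\pi}3$. We treat only the one-dimensional model, and prove no estimates uniform in angular momentum. Complex scaling does reach the slit plane, as shown by Galkowski and Zworski \cite{GZ} for the potentials of case (b) and by Stucker \cite{Stucker} for Kerr. Those results concern the cut-off resolvent rather than the generator of the evolution. To our knowledge the eigenvalue definition has not previously been extended beyond the sector of \cite{GW}.

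We borrow several ideas. The function $\sigma_-(s)$ was identified in \cite{GZ} as the exact Gevrey constant of $e^{s/x}$, so it was known that $\cL_s$ cannot be invertible on $\Omega^+_\sigma$ when $W=0$. The same paper splits a Gevrey function into a holomorphic part and an exponentially small part. Our space $\cH$ is built from an infinite iteration of such a splitting, applied to the data as well as the potential. Recognising outgoing functions by the holomorphy of their Laplace transform in $r$ is the `pole condition' of \cite{HSZ}; see also the Hardy space method of \cite{HN}.

\section{The function spaces}\label{spaces}

Fix $\sigma>0$ and write $\|\cdot\|$ for the norm of $L^2(I)$. For $v\in C^\infty(\overline I)$ and $n\geq 0$ set
\[
v_n:=\frac{\sigma^n}{n!\,(n+1)!}\,v^{(n)},\qquad v_{-1}:=0,\qquad t_n:=\frac{(n+1)x}{\sigma},\qquad\lambda_n:=1+t_n .
\]
Then $\lambda_n\le\lambda_{n+1}\le2\lambda_n$, and
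\begin{equation}\label{deriv}
v_n'=\frac{(n+1)(n+2)}{\sigma}\,v_{n+1}.
\end{equation}
For an integer $k\ge0$, let $Z_k=Z_k^\sigma$ be the Hilbert space of $v\in C^\infty(\overline I)$ with
\[
\|v\|_k^2:=\sum_{n\ge0}[v]_{k,n}^2<\infty,\qquad [v]_{k,n}^2:=\int_0^1\lambda_n^k|v_n|^2dx+|v_n(0)|^2 .
\]
Up to equivalence of norms, the spaces of \cite[\S2]{GW} are
\[
Y^\sigma=Z_1,\qquad X^\sigma=\{u:\p_xu\in Z_2,\ u(1)=0\}=JZ_2,\qquad\text{where } Jv(x):=-\int_x^1v .
\]
Error terms will be measured by
\[
Q(v)^2:=\sum_{n\ge0}\frac{1}{n+1}\big(\|\lambda_nv_n\|^2+|v_n(0)|^2\big).
\]
From \eqref{deriv} and the inequality $\sup|v_n|^2\le\|v_n\|^2+2\|v_n\|\|v_n'\|$ we get
\begin{equation}\label{sup}
\sup_I|v_n|\le C(n+1)\|v\|_0 .
\end{equation}
Hence elements of $Z_0^\sigma$ are $(\rho,2)$-Gevrey for all $\rho<\sigma$. Conversely, a $(\rho,2)$-Gevrey function with $\rho>\sigma$ lies in every $Z^\sigma_k$. We also note that $\|v\|_{Z^\rho_0}\le CQ(v)$ for $\rho<\sigma$.

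\begin{Lemma}\label{basic}
\begin{enumerate}[\rm(i)]
\item $\|uv\|_k\le C\|u\|_k\|v\|_k$.
\item Polynomials are dense in $Z_k$.
\item $J$ is compact on $Z_k$, and every bounded sequence in $Z_2$ has a subsequence which is Cauchy for $Q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The Leibniz rule gives $(uv)_n=\sum_{a+b=n}c_{ab}u_av_b$ with $c_{ab}=\frac{(a+1)!(b+1)!}{(n+1)!}$. If $a\le b$, then $\lambda_n\le2\lambda_b$ and
\[
c_{ab}=\prod_{j=1}^a\frac{j+1}{b+j+1}\le\Big(\frac23\Big)^a .
\]
Applying \eqref{sup} to the factor with the smaller index, we find
\[
[uv]_{k,n}\le C\sum_{a\le n/2}(a+1)\Big(\frac23\Big)^a\big(\|u\|_0[v]_{k,n-a}+\|v\|_0[u]_{k,n-a}\big).
\]
Young's inequality gives the claim.

(ii) For $\frac12<\theta<1$ put $w(x)=v(\theta x)$. Then $w_n(x)=\theta^nv_n(\theta x)$, so $[w]_{k,n}\le C[v]_{k,n}$. By dominated convergence in $n$, $w\to v$ in $Z_k$ as $\theta\to1$. Now fix $\theta$. The Bernstein polynomials $B_Nw$ converge to $w$ in $C^\infty(\overline I)$, and $\sup|(B_Nw)^{(n)}|\le\sup|w^{(n)}|$ by the finite difference formula for their derivatives \cite[Chapter 1]{Lorentz}. Since $\sup|w_n|\le C(n+1)\theta^n$, dominated convergence gives $B_Nw\to w$ in $Z_k$.

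(iii) By \eqref{sup} and Arzel\`a--Ascoli, a bounded sequence has a subsequence converging in $C^\infty(\overline I)$. The tails of the series for $Q$ are uniformly small. So are those for $\|Jv\|_k$, because $(Jv)_n=\frac{\sigma}{n(n+1)}v_{n-1}$ for $n\ge1$.
\end{proof}

Define $Tv:=(x^2v)'$, so that
\begin{equation}\label{conj}
\cL_sJ=T+s-WJ .
\end{equation}
Differentiating $f=(T+s)v$ a total of $n$ times and using \eqref{deriv}, we obtain
\begin{align}
f_n&=x^2v_n'+(2(n+1)x+s)v_n+\sigma v_{n-1}\label{ode}\\
&=\sigma\big(t_nt_{n+1}v_{n+1}+2t_nv_n+v_{n-1}\big)+sv_n .\label{rec}
\end{align}

\begin{Lemma}\label{domain}
$T:Z_{k+4}\to Z_k$ is bounded. If $s\in\C$, $v\in Z_0$ and $f=(T+s)v\in Z_k$, then $v\in Z_{k+4}$ and
\[
\|v\|_{k+4}\le C(\|f\|_k+\|v\|_0).
\]
\end{Lemma}

\begin{proof}
Boundedness is clear from \eqref{rec}. Since $\lambda_{n+1}^2\le2+4t_nt_{n+1}$, the same identity gives
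\[
\lambda_{n+1}^2|v_{n+1}|\le C|f_n|+C\lambda_n(|v_{n-1}|+|v_n|+|v_{n+1}|).
\]
For $0\le j\le k+4$, multiply by $\lambda_n^{(j-4)/2}$, square, integrate and sum. The term $v_0$ and the values at $x=0$ are controlled by $\|v\|_0$. Hence $\|v\|_j\le C(\|f\|_k+\|v\|_{\max(j-2,0)})$, and we conclude by induction.
\end{proof}

In particular, if $W\in Y^\sigma$ then $\cD^\sigma=JZ_5$ for every $s\in\C$.

\section{The time dependent problem}

The following is a version of the energy estimate of \cite[\S3]{GW}. We include the short proof because we need formula \eqref{free}.

\begin{Theorem}\label{semigroup}
Let $k\in\{0,1,2\}$ and $\Re s>2\sigma$. Then $T+s:Z_{k+4}\to Z_k$ is invertible,
\begin{equation}\label{free}
(T+s)^{-1}f(x)=\int_0^\infty\frac{e^{-st}}{(1+tx)^2}\,f\Big(\frac{x}{1+tx}\Big)dt ,
\end{equation}
and $\|(T+s)^{-1}f\|_k\le(\Re s-2\sigma)^{-1}\|f\|_k$.
\end{Theorem}

\begin{proof}
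The solutions of $(T+s)v=0$ on $(0,1]$ are the multiples of
\[
\omega_s(x):=x^{-2}e^{s/x},
\]
which is unbounded for these $s$. This gives injectivity.

The function $(1+tx)^{-2}f(x/(1+tx))$ is annihilated by $\p_t+T$, and each of its $x$-derivatives grows at most polynomially in $t$. So \eqref{free} defines a solution $v\in C^\infty(\overline I)$ of $(T+s)v=f$. For $k\le2$,
\[
\Re\int_0^1\lambda_n^k\big(x^2v_n'+2(n+1)xv_n\big)\overline{v_n}
=\tfrac12\lambda_n(1)^k|v_n(1)|^2+\int_0^1\Big(2n+1-\frac{kt_n}{2\lambda_n}\Big)x\lambda_n^k|v_n|^2\ge0 .
\]
Pairing \eqref{ode} with $v_n$, both in $L^2(\lambda_n^kdx)$ and at $x=0$, therefore gives
\[
(\Re s)[v]_{k,n}\le[f]_{k,n}+2\sigma[v]_{k,n-1}.
\]
Take the $\ell^2$ norm over $n\le N$, absorb the last term, and let $N\to\infty$. This proves the estimate, and Lemma \ref{domain} shows that $v\in Z_{k+4}$.
\end{proof}

The Hille--Yosida and bounded perturbation theorems \cite{EN} now give the following.

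\begin{Corollary}\label{gen}
If $W\in Z_2$, then $\cA=-J(T-WJ)J^{-1}$, with domain $JZ_6$, generates a $C^0$-semigroup on $X^\sigma$.
\end{Corollary}

\section{The Laplace transformed operator}

Throughout this section $k\in\{0,1,2\}$, and $T+s$ is regarded as a map $Z_{k+4}\to Z_k$. Theorem \ref{Thm1} reduces to the case $W=0$, which is the following result.

\begin{Theorem}\label{freeThm}
\begin{enumerate}[\rm(i)]
\item For $s\in\Omega^0_\sigma$, $T+s$ is invertible. In particular $\omega_s\notin Z_4$.
\item For $s\in\Omega^+_\sigma$, $T+s$ is surjective with kernel $\C\omega_s$.
\item For $s\in\Omega^-_\sigma$, the map $(v,c)\mapsto(T+s)v+c$ is an isomorphism $Z_{k+4}\oplus\C\to Z_k$.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Take $k=1$ for the statement about $\cL_s$ and $k=2$ for the statement about $\cA$, so that $W\in Z_k$. By Lemma \ref{basic}, $WJ$ is compact on $Z_k$. By \eqref{conj} and Theorem \ref{freeThm}, the operator is Fredholm off $\Gamma_\sigma$ with the stated index. It is invertible for large positive $s$, by Theorem \ref{semigroup} and a Neumann series. The analytic Fredholm theorem \cite[Appendix C]{DZ} then gives meromorphy on $\Omega^0_\sigma$.

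If $s\in\Gamma_\sigma$, the points $\theta s$ with $\theta$ slightly below and slightly above $1$ lie in regions of different index. Since the index is locally constant, the operator is not Fredholm at $s$.
\end{proof}

We turn to Theorem \ref{freeThm}. The key observation does not involve the equation.

\begin{Lemma}\label{key}
For $v\in Z_2$ let $d_n:=v_{n+1}+v_{n-1}$. Then $\sum_{n\ge0}\|d_n\|^2\le CQ(v)^2$.
\end{Lemma}

\begin{proof}
Integrating by parts and using \eqref{deriv} twice,
\[
\int_0^1v_{n+1}\overline{v_{n-1}}\,dx=\frac{\sigma}{(n+1)(n+2)}\Big[v_n\overline{v_{n-1}}\Big]_0^1-\frac{n}{n+2}\|v_n\|^2 .
\]
On expanding $\|d_n\|^2$ and summing, the leading terms cancel, and
\[
\sum_n\|d_n\|^2\le\sum_n\frac{4}{n+2}\|v_n\|^2+C\sum_n\frac{|v_n(0)|^2+|v_n(1)|^2}{(n+1)^2}.
\]
It remains to note that
\[
|v_n(1)|^2=\int_0^1(x^2|v_n|^2)'dx\le2\|v_n\|^2+2\sigma\|t_nv_n\|\,\|t_{n+1}v_{n+1}\|.\qedhere
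\]
\end{proof}

\begin{Theorem}\label{apriori}
Let $s\notin\Gamma_\sigma$, $v\in Z_{k+4}$ and $f=(T+s)v$. Then
\begin{equation}\label{bulk}
\|v\|_{k+4}^2\le C\Big(\|f\|_k^2+Q(v)^2+\sum_n|v_n(0)|^2\Big).
\end{equation}
If also $|s|\ne\sigma$, then
\begin{equation}\label{closed}
\|v\|_{k+4}\le C(\|f\|_k+Q(v)).
\end{equation}
\end{Theorem}

\begin{proof}
Write $\mu=s/\sigma$ and $t=t_n$. In \eqref{rec} at orders $n$ and $n+1$, substitute $v_{n-1}=d_n-v_{n+1}$ and $v_{n+2}=d_{n+1}-v_n$. Since $t_{n+j}=(1+\frac j{n+1})t$, we obtain
\begin{align*}
\sigma^{-1}f_n&=(\mu+2t)v_n+(t^2-1)v_{n+1}+e_n,\\
\sigma^{-1}f_{n+1}&=(\mu+2t)v_{n+1}-(t^2-1)v_n+\tilde e_n,
\end{align*}
where, pointwise in $x$,
\[
|e_n|+|\tilde e_n|\le C\lambda_n^2\Big(|d_n|+|d_{n+1}|+\frac{|v_n|+|v_{n+1}|}{n+1}\Big).
\]
Hence
\[
\sigma^{-1}(f_n\pm if_{n+1})=p_\pm(t)(v_n\pm iv_{n+1})+e_n\pm i\tilde e_n,\qquad p_\pm(t):=\mu+2t\mp i(t^2-1).
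\]
By \eqref{Gamma}, the quadratics $p_\pm$ have no zero in $[0,\infty)$, so $|p_\pm(t)|\ge c(1+t)^2=c\lambda_n^2$. Dividing by $p_\pm$ and adding gives
\[
|v_n|\le C\Big(|f_n|+|f_{n+1}|+|d_n|+|d_{n+1}|+\frac{|v_n|+|v_{n+1}|}{n+1}\Big).
\]
By Lemma \ref{key}, $\sum\|v_n\|^2\le C(\|f\|_0^2+Q(v)^2)$. With Lemma \ref{domain} this proves \eqref{bulk}.

At $x=0$, \eqref{rec} reads $f_n(0)=sv_n(0)+\sigma v_{n-1}(0)$. The shift is an isometry of $\ell^2$, so
\[
(|s|-\sigma)^2\sum_n|v_n(0)|^2\le\sum_n|f_n(0)|^2 .
\]
This proves \eqref{closed}.
\end{proof}

To study the range, define a linear functional on polynomials by
\[
\ell_s(x^j):=\frac{(-s)^j}{(j+1)!}.
\]
Since $(T+s)x^j=(j+2)x^{j+1}+sx^j$, we have $\ell_s\circ(T+s)=0$. By induction on the degree, every polynomial $p$ can be written as
\begin{equation}\label{division}
p=(T+s)\tilde p+\ell_s(p),\qquad \tilde p\text{ a polynomial}.
\end{equation}
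By Lemma \ref{basic}(ii), the closure of the range of $T+s$ thus has codimension at most one, and it is all of $Z_k$ exactly when it contains $1$. The kernel also has dimension at most one. Finally, \eqref{closed} and Lemma \ref{basic}(iii) imply that the range is closed \cite[Proposition 19.1.3]{Hor}. We conclude that \emph{$T+s$ is Fredholm whenever \eqref{closed} holds.}

\begin{Lemma}\label{dense}
If $\sigma_+(s)>\sigma$, then the range of $T+s$ is dense.
\end{Lemma}

\begin{proof}
Otherwise a non-zero bounded functional annihilates the range. By \eqref{division} and Lemma \ref{basic}(ii), $\ell_s$ then extends boundedly to $Z_k$. Choose $\nu=\bar s/|s|$ if $\Re s\ge0$, and $\nu=\pm i$ with $\Re(s\nu)=|\Im s|$ otherwise. Then $\Re\nu\ge0$, $\Re(s\nu)\geq 0$ and
\[
(\Re\sqrt{s\nu})^2=\tfrac12\big(|s|+\Re(s\nu)\big)=\sigma_+(s).
\]
For $v=e^{-R\nu x}$ with $R>0$ we have $|v_n|\le\frac{(\sigma R)^n}{n!(n+1)!}$, so $\|v\|_k\le Ce^{2\sqrt{\sigma R}}$. The Taylor series of $v$ converges in $Z_k$ by Lemma \ref{basic}(i). Hence
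\[
\ell_s(v)=\sum_{j\ge0}\frac{(s\nu R)^j}{j!\,(j+1)!}=\frac{I_1(2\sqrt{s\nu R})}{\sqrt{s\nu R}}.
\]
The modified Bessel function satisfies $I_1(z)\sim e^z/\sqrt{2\pi z}$ for $|\arg z|\le\frac\pi4$ \cite[Chapter 7]{Olver}. So $|\ell_s(v)|\ge cR^{-3/4}e^{2\sqrt{\sigma_+(s)R}}$ for large $R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{freeThm}{\rm(i), (ii)}]
On $\Omega^0_\sigma\cup\Omega^+_\sigma$ we have $|s|\ge\sigma_+(s)>\sigma$. So $T+s$ is Fredholm and surjective, and the dimension of its kernel is constant on each of the two sets. On $\Omega^0_\sigma$ this dimension is zero by Theorem \ref{semigroup}. For $s<0$, Cauchy's estimate on the circle of radius $x/2$ about $x$ gives
\[
|\p_x^ne^{s/x}|\le n!\,(2/x)^ne^{-2|s|/(3x)}\le n!^2(3/|s|)^n .
\]
Thus $\omega_s=-s^{-1}\p_xe^{s/x}$ lies in $Z_{k+4}$ for $s<-3\sigma$, and the dimension is one on $\Omega^+_\sigma$.
\end{proof}

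For part (iii) we use the function
\begin{equation}\label{Phi}
\Phi(s):=\int_0^\infty\frac{e^{-st}}{(1+t)^2}\,dt=1-se^sE_1(s)=se^s\log s+(\text{an entire function}),
\end{equation}
where $E_1$ is the exponential integral. It extends holomorphically to $\C\setminus(-\infty,0]$. It has continuous boundary values on each side of the cut, and these differ at every $s<0$. By \eqref{free}, part (i) and the identity theorem, the inverse on $Z^\rho_k$ satisfies
\begin{equation}\label{PhiId}
\big((T+s)^{-1}1\big)(1)=\Phi(s)\qquad\text{for all }\rho>0,\ s\in\Omega^0_\rho .
\end{equation}

\begin{proof}[Proof of Theorem \ref{freeThm}{\rm(iii)}]
We first treat $D_\sigma:=\Omega^-_\sigma\cap\{|s|>\sigma\}$, where $T+s$ is Fredholm. In polar coordinates this set is $\{\frac\pi2<\theta<\frac{3\pi}2,\ \sigma<|s|<2\sigma/(1+|\sin\theta|)\}$. It is connected and contains $(-2\sigma,-\sigma)$.

A non-real $s\in D_\sigma$ lies in $\Omega^0_\rho$ for some $\rho<\sigma$. As $Z^\sigma_{k+4}\subset Z^\rho_{k+4}$, the operator $T+s$ is injective there. So the index on $D_\sigma$ is $0$ or $-1$. If it were $0$, then $(T+s)^{-1}$ would be meromorphic on $D_\sigma$. By \eqref{PhiId} and uniqueness in $Z^\rho_{k+4}$, the function $\Phi$ would then extend meromorphically across $(-2\sigma,-\sigma)$, which is false. Hence the index is $-1$.

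At any point of index $-1$ the kernel is trivial and $1$ is not in the range, because the cokernel has dimension at most one. This proves (iii) on $D_\sigma$, for every $\sigma$. The inverse of the map in (iii) is holomorphic in $s$, and by \eqref{division} its second component extends $\ell_s$. Thus $\ell_s$ is bounded on $Z^\sigma_0$, locally uniformly for $s\in D_\sigma$.

Next let $s\in\Omega^-_\sigma$ with $|s|=\sigma$. Choose $\rho\in(\sigma_+(s),\sigma)$, so that $s\in D_\rho$. By the previous step, for $\zeta$ in a neighbourhood of $s$ and all polynomials $v$,
\[
|\ell_\zeta(v)|\le C\|v\|_{Z^\rho_0}\le CQ(v).
\]
Outside this neighbourhood we use $\ell_\zeta(f)=(s-\zeta)\ell_\zeta(v)$, where $f=(T+s)v$. Since $\ell_\zeta(v)=\sum_nv_n(0)(-\zeta/\sigma)^n$, Parseval's identity on $|\zeta|=\sigma$ gives
\[
\sum_n|v_n(0)|^2\le C\sum_n|f_n(0)|^2+CQ(v)^2 .
\]
With \eqref{bulk} this proves \eqref{closed} for polynomials, and hence on $Z_{k+4}$. So $T+s$ is Fredholm throughout the connected set $\Omega^-_\sigma$. Its index is $-1$, and (iii) follows as before.
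\end{proof}

The last step shows that the Borel transform $\zeta\mapsto\ell_\zeta(v)$ of an element of $Z_k^\sigma$ extends beyond the disc $|\zeta|<\sigma$. This is related to the loss of constant in the Gevrey-2 interpolation problem, for which see Davron and Lissy \cite{DL}.

\section{A Hilbert space of asymptotic expansions}

We now prove Theorem \ref{Thm2}. We work in the variable $r$, with $g=\p_ru$ as the unknown. Setting $m(r):=f(1/r)$, we have
\begin{equation}\label{Ar}
\p_r\cA u=\p_rg-mKg,\qquad Kg(r):=r^{-\gamma}\int_1^rg .
\end{equation}
We need a space on which $\p_r$ has no spectrum in $\Sigma_\sigma$, $K$ is compact, and multiplication by $m$ is bounded.

\subsection{Definition of the space}
Fix $\epsilon>0$ and positive numbers $M_j$ with $M_0=1$ and $M_aM_b\le M_{a+b}$. They will be chosen later. Put
\[
q(r):=e^{-\epsilon(r-1)},\qquad\beta_j:=\eta_\sigma(j\epsilon),\qquad\Pi:=\{\Re z>\tfrac12\}.
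\]
In case (b) all the $\beta_j$ vanish. In general $\eta_\sigma$ is convex and non-decreasing on $[0,\infty)$, with $\eta_\sigma(0)=0$. Hence $\beta_a+\beta_b\le\beta_{a+b}$, and for every $j\geq 0$
\begin{equation}\label{stair}
s\in\Sigma_\sigma\quad\Longrightarrow\quad\Re s+j\epsilon>0\ \text{ or }\ |\Im s|>\beta_j .
\end{equation}
Let $\varpi(z):=|z|$ if $\gamma=2$, and $\varpi(z):=e^{-2|z-1|^{1/2}}$ if $\gamma=1$. Let $L:=L^2((1,\infty),\varpi\,dr)$, and let $\cO_j$ be the Hilbert space of holomorphic functions on $\Pi$ with
\[
\|G\|_{\cO_j}^2:=\int_\Pi|G|^2\,\varpi\,e^{-2\beta_j|\Im z|}\,dA<\infty .
\]
Note that $z^{-\gamma},z^{-2}\in\cO_0$. The mean value inequality on discs of radius $\frac14$ shows that restriction $\cO_j\to L$ is bounded, and that
\begin{equation}\label{point}
|G(z)|\le C(j)\,e^{\beta_j|\Im z|+|z-1|^{1/2}}\|G\|_{\cO_j},\qquad\Re z\ge\tfrac34 .
\end{equation}

\begin{Definition}
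Let $\cE$ be the Hilbert space of sequences $(G_j,h_j)_{j\ge0}$, with $G_j\in\cO_j$ and $h_j\in L$, such that
\begin{equation}\label{constraint}
h_j=G_j+qh_{j+1}\ \text{ on }(1,\infty),\qquad\sum_jM_j^{-2}\big(\|G_j\|_{\cO_j}^2+\|h_j\|_L^2\big)<\infty .
\end{equation}
Let $\pi:\cE\to L$ send a sequence to $h_0$, and let $\cG:=\pi\cE$, with the norm of $\cE/\ker\pi$. Finally, let
\[
\cH:=\{u:\p_ru\in\cG,\ u|_{r=1}=0\},\qquad\|u\|_\cH:=\|\p_ru\|_\cG .
\]
\end{Definition}

Thus $g\in\cG$ has an expansion $g=\sum_{j<n}q^jG_j+q^nh_n$ to every order, with coefficients holomorphic in a half-plane. The expansion is not unique.

\subsection{The free evolution}
Write $\Theta_aG:=G(\cdot+a)$ for $\Re a\ge0$. Both weights satisfy $\varpi(z)\le e^{2|a|^{1/2}}\varpi(z+a)$ on $\Pi$. Therefore
\begin{equation}\label{transl}
\|\Theta_a\|_{\cO_j\to\cO_j}\le e^{|a|^{1/2}+\beta_j|\Im a|},\qquad\|\Theta_t\|_{L\to L}\le e^{t^{1/2}}\quad(t\ge0).
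\end{equation}
Translations are strongly continuous, since they are so on the ambient weighted $L^2$ spaces.

\begin{Lemma}\label{components}
With its maximal domain, $p-\p$ is invertible on $\cO_j$ if $\Re p>0$ or $|\Im p|>\beta_j$, and on $L$ if $\Re p>0$. For $\Re p\ge1$ the inverses have norm at most $C/\Re p$, uniformly in $j$.
\end{Lemma}

\begin{proof}
On $\cO_j$, choose $a\in\{1,i,-i\}$ with $\Re(ap)>\beta_j|\Im a|$. By \eqref{transl}, the integral $a\int_0^\infty e^{-pat}\Theta_{at}\,dt$ converges, and it is a right inverse. The kernel is trivial, since $\Theta_{at}e^{pz}=e^{pat}e^{pz}$ and \eqref{transl} show that $e^{pz}\notin\cO_j$. For $L$, and for the norm bound, take $a=1$.
\end{proof}

\begin{Theorem}\label{A0}
$(\Theta_t)_{t\ge0}$ is a $C^0$-semigroup on $\cG$. Its generator $A_0$ is $\p_r$ with maximal domain, and $\Sigma_\sigma$ lies in the resolvent set of $A_0$.
\end{Theorem}

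\begin{proof}
Since $\Theta_t(qh)=e^{-\epsilon t}q\,\Theta_th$, the maps $(G_j,h_j)\mapsto e^{-j\epsilon t}(\Theta_tG_j,\Theta_th_j)$ preserve \eqref{constraint}. By \eqref{transl} and dominated convergence they form a $C^0$-semigroup on $\cE$, which induces $\Theta_t$ on $\cG$. The generator is a restriction of $\p_r$. Its domain is maximal because $1-\p_r$ is injective on $L$.

For $s\in\Sigma_\sigma$ choose $j_0$ with $\Re s+j_0\epsilon>0$. Define $\tilde R(s):(G_j,h_j)\mapsto(\tilde G_j,\tilde h_j)$ by
\[
\tilde G_j:=(s+j\epsilon-\p)^{-1}G_j\quad(j\ge0),\qquad
\tilde h_j:=\begin{cases}(s+j\epsilon-\p)^{-1}h_j,&j\ge j_0,\\ \tilde G_j+q\tilde h_{j+1},&j<j_0 .\end{cases}
\]
This is permitted by \eqref{stair} and Lemma \ref{components}. For $\Re p>0$, the operator $(p-\p)^{-1}$ commutes with restriction to $(1,\infty)$, and
\begin{equation}\label{commute}
(p-\p)^{-1}(qh)=q\,(p+\epsilon-\p)^{-1}h .
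\end{equation}
So the relation in \eqref{constraint} also holds for $j\ge j_0$, and $\tilde R(s)$ does not depend on $j_0$. By Lemma \ref{components}, $\tilde R(s)$ is bounded on $\cE$, locally uniformly in $s$. Its components are holomorphic in $s$, so it is holomorphic.

For $\Re s>0$ we have $\pi\tilde R(s)=(s-A_0)^{-1}\pi$. Hence $\pi\tilde R(s)$ vanishes on $\ker\pi$ for these $s$, and therefore throughout the connected set $\Sigma_\sigma$. It induces a holomorphic family $R_0(s)$ of bounded operators on $\cG$. The identities
\[
R_0(s)-R_0(1)=(1-s)R_0(1)R_0(s)=(1-s)R_0(s)R_0(1)
\]
persist by analytic continuation, and they say that $R_0(s)=(s-A_0)^{-1}$.
\end{proof}

\subsection{The potential}

\begin{Theorem}\label{Kcompact}
$K$ is a compact operator on $\cG$.
\end{Theorem}

\begin{proof}
Let $(G_j,h_j)$ lie in the unit ball of $\cE$, and let $g=h_0$. Define
\[
U_j:=-(j\epsilon-\p)^{-1}G_j,\qquad u_j:=-(j\epsilon-\p)^{-1}h_j\qquad(j\ge1),
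\]
\[
U(z):=\int_1^zG_0,\qquad U_0:=U-u_1(1),\qquad u_0:=U_0+qu_1 .
\]
By \eqref{commute}, $u_j=U_j+qu_{j+1}$ for all $j$. Also $u_0(1)=0$ and $u_0'=G_0+qh_1=g$. So it suffices to show that $(G_j,h_j)\mapsto(z^{-\gamma}U_j,r^{-\gamma}u_j)$ is a compact operator on $\cE$. For $j\ge1$ this map acts on each component separately, with norm $O(1/j)$. It is therefore enough to prove that each component is compact.

For fixed $j\ge1$, the functions $U_j,U_j'$ are bounded in $\cO_j$, and $u_j,u_j'$ are bounded in $L$. Compactness follows from Rellich's theorem on $\Pi\cap\{|z|<R\}$ and on $(1,R)$, together with the decay of $z^{-\gamma}$. We also see that $u_1(1)$ is bounded.

Since $U_0'=G_0$, the same argument applies to $z^{-\gamma}U_0$ once we know that
\begin{equation}\label{Hardy}
\int_\Pi|z|^{1/2}\,|z^{-\gamma}U_0|^2\,\varpi\,dA\le C .
\end{equation}
Constants satisfy \eqref{Hardy}, so we need only consider $U$. Write $z=1+\varrho e^{i\theta}$, so that $|z|$ is comparable to $1+\varrho$ on $\Pi$. Below, integrals in $\varrho$ are over the part of the ray which lies in $\Pi$. Put
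\[
P(\theta):=\int(1+\varrho)|G_0|^2\varpi\,d\varrho .
\]
Using \eqref{point} for $\varrho<\frac14$, we have $\int P\,d\theta\le C$.

If $\gamma=2$, Cauchy--Schwarz gives $|U|^2\le CP(\theta)$. Then \eqref{Hardy} follows because $(1+\varrho)^{-5/2}\varrho$ is integrable. If $\gamma=1$, we integrate by parts, using $U(1)=0$ and $e^{-2\sqrt\varrho}=-\p_\varrho\big[(\sqrt\varrho+\frac12)e^{-2\sqrt\varrho}\big]$. On any initial segment of the ray this gives
\[
\int|U|^2e^{-2\sqrt\varrho}d\varrho\le\int(1+2\sqrt\varrho)\,|U|\,|G_0|\,e^{-2\sqrt\varrho}d\varrho .
\]
Hence $\int|U|^2\varpi\,d\varrho\le CP(\theta)$, and \eqref{Hardy} follows because $|z|^{-3/2}\varrho$ is bounded.

Finally, $r^{-\gamma}u_0=r^{-\gamma}U_0+q\,r^{-\gamma}u_1$ is a bounded linear function of two compact components.
\end{proof}

A \emph{bounded expansion} of $m\in L^\infty(1,\infty)$ is a sequence $(m_j,\mu_j)_{j\ge0}$, with $m_j$ holomorphic on $\Pi$ and $\mu_j\in L^\infty(1,\infty)$, such that
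\[
\mu_0=m,\qquad\mu_j=m_j+q\mu_{j+1},\qquad N_j:=\sup_\Pi|m_j|e^{-\beta_j|\Im z|}+\|\mu_j\|_{L^\infty}<\infty .
\]

\begin{Lemma}\label{mult}
If $m$ has a bounded expansion with $\sum_jN_j/M_j<\infty$, then multiplication by $m$ is bounded on $\cG$.
\end{Lemma}

\begin{proof}
Given $(G_j,h_j)\in\cE$, put
\begin{equation}\label{product}
\tilde G_j:=\sum_{a+b=j}m_aG_b,\qquad\tilde h_j:=\sum_{a<j}m_ah_{j-a}+\mu_jh_0 .
\end{equation}
Then $\tilde h_0=mh_0$, and
\[
\tilde h_j-q\tilde h_{j+1}=\sum_{a<j}m_aG_{j-a}+m_j(h_0-qh_1)=\tilde G_j .
\]
Since $\beta_a+\beta_b\le\beta_{a+b}$ and $M_aM_b\le M_{a+b}$,
\[
\frac{\|\tilde G_j\|_{\cO_j}+\|\tilde h_j\|_L}{M_j}\le\sum_{a+b=j}\frac{N_a}{M_a}\cdot\frac{\|G_b\|_{\cO_b}+\|h_b\|_L}{M_b}.
\]
Young's inequality completes the proof.
\end{proof}

The next lemma is deduced from Theorem \ref{freeThm} in the appendix.

\begin{Lemma}\label{expansion}
Suppose either that $\sigma<\sigma_1<\infty$, $\epsilon=\sigma_1-\sigma$ and $\rho_j=\sigma_1$, or that $\sigma=\sigma_1=\infty$, $\epsilon=1$ and $\rho_j=j+1$. Then there are constants $C_j\ge1$ with the following property. If $|f|_{\rho_j}<\infty$ for all $j$, then $f(1/r)$ has a bounded expansion with $N_j\le C_j|f|_{\rho_j}$.
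\end{Lemma}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Take $\sigma_1=\frac12(\sigma+\sigma')$ in case (a) and $\sigma_1=\infty$ in case (b). Let $\epsilon,\rho_j,C_j$ be as in Lemma \ref{expansion}. Choose the $M_j$ recursively so that $M_aM_b\le M_{a+b}$ and $M_j\ge j!\,C_j$ for $j\ge1$. Then
\begin{equation}\label{summable}
\sum_jC_j|\phi|_{\rho_j}/M_j<\infty
\end{equation}
for every real analytic $\phi$, since such a function satisfies $|\phi|_\rho\le Ce^{C\rho}$. In case (a), \eqref{summable} holds for every $(\sigma_1,2)$-Gevrey $\phi$, in particular for $\phi=f$. In case (b), if $f$ is not real analytic, we also require $M_j\ge j!\,C_j|f|_{\rho_j}$, so that \eqref{summable} again holds for $\phi=f$.

(i) If $g\in L$ has bounded support, take $G_j=0$ and $h_j=q^{-j}g$. This sequence lies in $\cE$ because $M_j\ge j!$. If $\phi=\p_xu$ satisfies \eqref{summable}, then $\p_ru=-r^{-2}\phi(1/r)\in\cG$ by Lemma \ref{mult}. This covers real analytic $u$ and, in case (a), all $u\in X^{\sigma'}$.

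Now let $\gamma=2$. We have $\|\p_xu\|^2=\int_1^\infty r^2|g|^2dr$ with $g=G_0+qh_1$. The contribution of $qh_1$ is at most $C\|h_1\|_L^2$. By the mean value inequality, $r^2|G_0(r)|^2\le C\int_{|z-r|<r/2}|G_0|^2dA$. Integrating in $r$ bounds the contribution of $G_0$ by $C\|G_0\|^2_{\cO_0}$.

(ii), (iii) By \eqref{Ar}, $\cA$ is conjugate to $A_0-mK$ on $\cG$. The operator $mK$ is compact by Theorem \ref{Kcompact} and Lemma \ref{mult}. By Theorem \ref{A0}, $\cA$ therefore generates a $C^0$-semigroup, and $s-\cA$ is Fredholm of index zero on $\Sigma_\sigma$. It is invertible for large $\Re s$, so the analytic Fredholm theorem applies.

(iv) Suppose $s_0-\cA$ is Fredholm for some $s_0\le0$. Then so is $s_0-A_0$, and $(s-A_0)^{-1}:\cG\to D(A_0)$ is meromorphic in a disc about $s_0$. But $\big((s-A_0)^{-1}r^{-2}\big)(1)=\Phi(s)$ for $\Re s>0$, and hence on $\Sigma_\infty$. This contradicts \eqref{Phi}.
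\end{proof}

\section{Comparison with other definitions}

\subsection{Scattering resonances}
We treat the two settings together. For Theorem \ref{Thm1}, let $\cD=JZ_{k+4}$, $\cY=Z_k$ and $\Omega=\Omega^0_\sigma$, where $k\in\{1,2\}$ and $W\in Z_k$. For Theorem \ref{Thm2}, let $\cD=D(\cA)\subset\cH$, $\cY=\p_x\cH$ and $\Omega=\Sigma_\sigma$.

In both settings $\cL_s1=-W\in\cY$; in the second this is because $V=mr^{-\gamma}\in\cG$. We may thus drop the boundary condition by adjoining the constant functions. The resulting map
\begin{equation}\label{ext}
\cL_s:\cD\oplus\C\to\cY,\qquad s\in\Omega,
\end{equation}
is Fredholm of index one. Let $\cN_s$ denote its kernel, the space of outgoing solutions.

\begin{Lemma}\label{line}
For every $s\in\Omega$ we have $\dim\cN_s=1$, and \eqref{ext} is surjective.
\end{Lemma}

\begin{proof}
In view of the index, it suffices to show that $\cN_s$ cannot contain two independent solutions $u,\tilde u$.

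In the first setting their Wronskian $u\p_x\tilde u-\tilde u\p_xu$ would be a non-zero multiple of $\omega_s$. It would lie in $Z_4$ by Lemma \ref{basic}(i), contradicting Theorem \ref{freeThm}(i).

In the second setting the equation is $\p_r^2u-s\p_ru-Vu=0$, so $u\p_r\tilde u-\tilde u\p_ru=ce^{s(r-1)}$ with $c\ne0$. The functions $\p_ru$ and $r^{-\gamma}u=K\p_ru+u(1)r^{-\gamma}$ lie in $\cG$, and likewise for $\tilde u$. Multiplying their expansions as in \eqref{product}, we obtain for every $n$
\[
ce^{s(r-1)}=\sum_{j<n}q^jF_j+q^nH .
\]
Here $e^{-C\sqrt r}H\in L^1(1,\infty)$, the $F_j$ are holomorphic on $\Pi$, and $|F_j(z)|\le Ce^{\beta_j|\Im z|+C|z|^{1/2}}$ for $\Re z\ge1$ by \eqref{point}.

Multiply by $e^{-p(r-1)}$ and integrate over $(1,\infty)$, for large $\Re p$. Rotating the contour to $1\pm i[0,\infty)$ shows that the $j$th term extends holomorphically to $\{\Re p+j\epsilon>0\}\cup\{|\Im p|>\beta_j\}$. By \eqref{stair} this set contains $\Sigma_\sigma$. The last term is holomorphic for $\Re p>-n\epsilon$. Hence $c/(p-s)$ is holomorphic on the connected set $\Sigma_\sigma\cap\{\Re p>-n\epsilon\}$. For large $n$ this set contains $s$, a contradiction.
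\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}{\rm(i)}]
Fix $s_0\in\Omega$ and a bounded functional $\alpha$ on $\cD\oplus\C$ which does not vanish on $\cN_{s_0}$. By Lemma \ref{line}, $(\cL_s,\alpha):\cD\oplus\C\to\cY\oplus\C$ is invertible for $s$ near $s_0$. Its inverse provides a holomorphic family $0\ne u_s\in\cN_s$ and a holomorphic right inverse $B(s)$ of \eqref{ext}.

The quasinormal frequencies near $s_0$ are the zeros of $u_s(1)$, with eigenspace $\C u_s$. Away from them,
\[
\cL_s^{-1}y=B(s)y-\frac{(B(s)y)(1)}{u_s(1)}\,u_s,\qquad y\in\cY .
\]
Suppose $u_{s_0}(1)=0$, and take $y=\cL_{s_0}1$. Then $B(s_0)y-1\in\cN_{s_0}$, so $(B(s_0)y)(1)=1$. The order of the pole of $\cL_s^{-1}$ at $s_0$ is therefore exactly the order of vanishing of $u_s(1)$.

Next put
\[
w_s(r):=e^{-s(r-1)/2}\,\frac{u_s(1/r)}{u_s(1)} .
\]
This solves $\hat L_sw_s=0$. It is independent of the normalisation of $u_s$, so it is meromorphic on all of $\Omega$. Let $\varphi_s$ be the solution of $\hat L_s\varphi_s=0$ with $\varphi_s(1)=0$ and $\varphi_s'(1)=1$, which is entire in $s$. For large $\Re s$ we have $w_s\in L^2(1,\infty)$, so the kernel of $\hat L_s^{-1}$ is
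\[
-\varphi_s(\min\{r,r'\})\,w_s(\max\{r,r'\}).
\]
This formula continues $\hat L_s^{-1}$ to $\Omega$. Neither $\varphi_{s_0}$ nor $u_{s_0}$ vanishes on an interval, so the order of its pole at $s_0$ is also the order of vanishing of $u_s(1)$.
\end{proof}

\subsection{Leaver's frequencies}
We use the formulation of Leaver's condition given in \cite[\S5.2]{GW}, which follows \cite{Leaver, AM}, now for all $s$ off the cut. Square roots have positive real part.

\begin{Definition}\label{LeaverDef}
A point $s\in\C\setminus(-\infty,0]$ is a Leaver frequency if $\cL_su=0$ has a non-zero solution of the form
\[
u(x)=\sum_{k\ge1}H_k(1-x)^k,\qquad\sup_k\big|H_ke^{2\sqrt{sk}}\big|<\infty .
\]
\end{Definition}

We shall need the classical existence theorem at an irregular singular point of rank one \cite[Chapter 7, Theorems 2.1 and 2.2]{Olver}. For $W$ holomorphic near $0$ and $s\ne0$, it gives solutions $u_\pm$ of $\cL_su=0$ on the universal cover of a punctured disc such that, for each $\delta>0$, as $x\to0$,
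\begin{equation}\label{Olver}
\begin{aligned}
u_+&=1+O(x)&&\text{for }|\arg(s/x)|\le\tfrac{3\pi}2-\delta,\\
u_-&=e^{s/x}(1+O(x))&&\text{for }|\arg(-s/x)|\le\tfrac{3\pi}2-\delta .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm3}{\rm(ii)}]
By part (i) we may compute the quasinormal frequencies in the space $\cH$ with $\gamma=2$ and $\sigma=\infty$. The map $z=1/x$ sends the disc $|x-1|<1$ onto $\Pi$. Suppose that $\cL_su=0$ and that $\p_xu$ is bounded and holomorphic on this disc. Then $\p_zu=-z^{-2}\p_xu\in\cO_0$, and $\p_r^2u=s\p_ru+Vu\in\cG$. Hence $u\in\cN_s$. This applies to the solution in Definition \ref{LeaverDef}, which vanishes at $x=1$. So every Leaver frequency is a quasinormal frequency.

For the converse, take $\kappa>0$ such that $W$ is holomorphic near $|x-1|\le1+\kappa$, and let
\[
\Delta:=\{|x-1|<1+\kappa\}\setminus\{-y\sqrt s:y\ge0\}.
\]
This slit disc is simply connected and contains $|x-1|<1$. On it we have $|\arg x-\frac12\arg s|<\pi$, so
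\[
|\arg(s/x)|<\pi+\tfrac12|\arg s|<\tfrac{3\pi}2 .
\]
By \eqref{Olver}, $u_+$ extends to a bounded holomorphic solution on $\Delta$, and it tends to $1$ as $x\to0$ along either side of the slit. By \eqref{Olver} and Cauchy's estimate, $\p_xu_+$ is bounded on $|x-1|<1$. Thus $u_+$ spans $\cN_s$, and if $s$ is a quasinormal frequency then $u_+(1)=0$.

It remains to bound the Taylor coefficients $H_k$ of $u_+$ at $x=1$. The jump of $u_+$ across the slit is a solution which tends to zero as $x\to0$. It is therefore a multiple of $u_-$. Put $a:=\Re\sqrt s>0$. At $x=-y\sqrt s$ we have $|e^{s/x}|=e^{-a/y}$ and $|1-x|\ge1+ay$. Cauchy's formula on $\p\Delta$ gives
\[
|H_k|\le C(1+\kappa)^{-k}+C\sup_{y>0}\,e^{-a/y}(1+ay)^{-k}.
\]
With $Y:=a+1/y$ we have $\log(1+ay)\ge ay/(1+ay)=a/Y$. Hence
\[
\frac ay+k\log(1+ay)\ge aY+\frac{ak}{Y}-a^2\ge2a\sqrt k-a^2 .
\]
So $|H_k|\le Ce^{-2a\sqrt k}$, and $s$ is a Leaver frequency.
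\end{proof}

\appendix
\section{Bounded expansions of Gevrey functions}

\begin{proof}[Proof of Lemma \ref{expansion}]
The function $f(0)+f'(0)/z$ is bounded and holomorphic on $\Pi$, so it may be added to $m_0$ and $\mu_0$ at the end. We therefore assume $f=x^2\phi$, where $\phi(x)=\int_0^1(1-\theta)f''(\theta x)\,d\theta$. For $\rho<\rho_j$ we have $\|\phi\|_{Z^\rho_0}\le C|f|_{\rho_j}$. With $m(r)=f(1/r)$, define
\[
F(s):=\int_1^\infty e^{-s(r-1)}m(r)\,dr,\qquad\Re s\ge0 .
\]

\emph{Step 1: continuation of $F$.} By \eqref{free}, $F(s)=\big((T+s)^{-1}\phi\big)(1)$ for large $\Re s$. Theorem \ref{freeThm}(i) continues $F$ to $\Omega^0_\rho$ for each $\rho<\sigma_1$. On overlaps these continuations agree, by uniqueness in the larger of the two spaces. So $F$ is holomorphic on $\Sigma_{\sigma_1}$.

For $s\in\Omega^-_\rho$, Theorem \ref{freeThm}(iii) gives $\phi=(T+s)v_s+c(s)$, with $v_s$ and $c(s)$ holomorphic in $s$. If $s$ is not real, it lies in $\Omega^0_{\rho'}$ for some $\rho'<\rho$. Inverting $T+s$ on $Z_0^{\rho'}$ and using \eqref{PhiId}, we find
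\[
F(s)=v_s(1)+c(s)\Phi(s).
\]
Thus $F$ is continuous up to each side of $(-2\sigma_1,0]$.

\emph{Step 2: large $|\Im s|$.} For $n\ge1$,
\[
m^{(n)}(r)=(-1)^n\sum_{l=1}^n\binom{n-1}{l-1}\frac{n!}{l!}\,r^{-n-l}f^{(l)}(1/r).
\]
If $r\ge n$ then $n!\,l!\,r^{-n-l}\le1$. Hence $|m^{(n)}(r)|\le|f|_{\rho_j}B^n$ for $r\ge n$, where $B:=1+1/\rho_j$. We integrate by parts repeatedly, each time splitting off one more unit interval. For $\Re s>B$ this gives
\begin{align*}
F(s)&=\frac{m(1)}{s}+\frac{m'(1)}{s^2}+\frac1{s^2}\int_1^2e^{-s(r-1)}m''\,dr\\
&\qquad+\sum_{n\ge2}\frac1{s^n}\Big(\int_n^{n+1}e^{-s(r-1)}m^{(n)}dr+\frac{e^{-sn}}{s}\,m^{(n)}(n+1)\Big).
\end{align*}
For any $b>0$, the series converges geometrically on $\{\Re s\ge-b,\ |s|\ge2Be^b\}$. By the identity theorem, in every vertical strip
\begin{equation}\label{high}
F(s)=\frac{m(1)}{s}+O\big(|f|_{\rho_j}|s|^{-2}\big)\qquad\text{as }|\Im s|\to\infty .
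\end{equation}

\emph{Step 3: the expansion.} Let $\sigma_0:=\frac12(\sigma+\sigma_1)$ and $\eta:=\eta_{\sigma_0}$. We claim that
\begin{equation}\label{shift}
\eta(b+\epsilon)\le\eta_\sigma(b),\qquad b\ge0 .
\end{equation}
If $\sigma=\infty$ both sides vanish. Otherwise put $y:=b-2\sigma=b+\epsilon-2\sigma_0$. For $y\le0$ both sides vanish, and for $y>0$ they equal $y+\frac{y^2}{4\sigma_0}$ and $y+\frac{y^2}{4\sigma}$ respectively.

By Step 1, $F$ is continuous on each of the two sets $\{-b+iy:b\ge0,\ \pm y\ge\eta(b)\}$ and holomorphic in their interiors. On compact subsets where $b\le(j+1)\epsilon$, the formulas of Step 1 with $\rho<\rho_j$ bound it by a constant times $|f|_{\rho_j}$.

Let $\mathcal C_j$ consist of the two arcs $s=-b\pm i\eta(b)$, $j\epsilon\le b\le(j+1)\epsilon$. The upper arc is oriented to the left and the lower arc to the right. Where $\eta(b)=0$ they run along the two sides of the cut. Define
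\begin{align*}
m_j(z)&:=\frac1{2\pi i}\int_{\mathcal C_j}e^{(s+j\epsilon)(z-1)}F(s)\,ds,\\
\mu_j(r)&:=\frac1{2\pi}\lim_{Y\to\infty}\int_{\eta(j\epsilon)<|y|<Y}e^{iy(r-1)}F(-j\epsilon+iy)\,dy .
\end{align*}
By \eqref{shift}, $|m_j(z)|\le C(j)|f|_{\rho_j}e^{\beta_j|\Im z|}$ on $\Pi$. The integrals $\int_1^Yy^{-1}\sin(y(r-1))\,dy$ converge as $Y\to\infty$ and are uniformly bounded. So by \eqref{high} the limit defining $\mu_j$ exists, and $|\mu_j|\le C(j)|f|_{\rho_j}$.

Fourier inversion gives $\mu_0=m$ on $(1,\infty)$. Finally, apply Cauchy's theorem to $e^{s(r-1)}F(s)$ on the two half-strips
\[
\{-b+iy:\ j\epsilon\le b\le(j+1)\epsilon,\ \pm y\ge\eta(b)\}.
\]
By \eqref{high} there is no contribution from infinity. We obtain $q^j\mu_j=q^jm_j+q^{j+1}\mu_{j+1}$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M.~Ansorg and R.~Panosso Macedo, \emph{Spectral decomposition of black-hole perturbations on hyperboloidal slices}, Phys. Rev. D \textbf{93} (2016), 124016.

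\bibitem{DL} L.~Davron and P.~Lissy, \emph{Exact output tracking for the one-dimensional heat equation and applications to the interpolation problem in Gevrey classes of order 2}, arXiv:2511.07326.

\bibitem{DZ} S.~Dyatlov and M.~Zworski, \emph{Mathematical Theory of Scattering Resonances}, American Mathematical Society, 2019.

\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{GW} D.~Gajic and C.~Warnick, \emph{A model problem for quasinormal ringdown of asymptotically flat or extremal black holes}, J. Math. Phys. \textbf{61} (2020), 102501; arXiv:1910.08481.

\bibitem{GW2} D.~Gajic and C.~Warnick, \emph{Quasinormal modes in extremal Reissner--Nordstr\"om spacetimes}, Comm. Math. Phys. \textbf{385} (2021), 1395--1498.

\bibitem{GW3} D.~Gajic and C.~Warnick, \emph{Quasinormal modes on Kerr spacetimes}, arXiv:2407.04098.

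\bibitem{GZ} J.~Galkowski and M.~Zworski, \emph{Outgoing solutions via Gevrey-2 properties}, Ann. PDE \textbf{7} (2021); arXiv:2004.07868.

\bibitem{HN} T.~Hohage and L.~Nannen, \emph{Hardy space infinite elements for scattering and resonance problems}, SIAM J. Numer. Anal. \textbf{47} (2009), 972--996.

\bibitem{HSZ} T.~Hohage, F.~Schmidt and L.~Zschiedrich, \emph{Solving time-harmonic scattering problems based on the pole condition I: Theory}, SIAM J. Math. Anal. \textbf{35} (2003), 183--210.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{Leaver} E.~W.~Leaver, \emph{An analytic representation for the quasi-normal modes of Kerr black holes}, Proc. R. Soc. Lond. A \textbf{402} (1985), 285--298.

\bibitem{Lorentz} G.~G.~Lorentz, \emph{Bernstein Polynomials}, 2nd ed., Chelsea, 1986.

\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

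\bibitem{Stucker} T.~Stucker, \emph{Quasinormal modes for the Kerr black hole}, arXiv preprint, 2024.

\bibitem{Vasy} A.~Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces} (with an appendix by S.~Dyatlov), Invent. Math. \textbf{194} (2013), 381--513.

\bibitem{CW} C.~Warnick, \emph{On quasinormal modes of asymptotically anti-de Sitter black holes}, Comm. Math. Phys. \textbf{333} (2015), 959--1035.

\end{thebibliography}

\end{document}
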